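\documentclass[12pt]{article}
\usepackage[a4paper,total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Forced Toda lattice vibrations of arbitrary amplitude and Pell's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The semi-infinite Toda lattice driven by a particle $x_0(t)=2at+h(\gamma t)$, with $h$ periodic, is considered. Deift, Kriecherbauer and Venakides observed numerically that it settles into a time-periodic motion which radiates a multi-phase wave, and they constructed such motions for small $h$ and non-resonant $\gamma$. We prove that they exist for every continuous $h$, every $\gamma>0$ and every $a>-1$. The solutions satisfy a nonlinear radiation condition which, for $|a|<1$, is shown to hold for any periodic limit of the initial value problem. Every time-periodic solution is shown to generate a solution of Pell's equation in entire functions and to approach a finite-gap wave far from the driver. Under the radiation condition the harmonics of this wave are strictly ordered and lie below $2(1+a)/\gamma$, whatever the amplitude. Exact formulas for the pressure and the energy flux are obtained.
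\end{abstract}

\section{Introduction}

This paper is about the response of a nonlinear chain to a periodic motion of its end particle. For the Toda lattice, computations show that the response is a wave with finitely many phases, for strong forcing as well as for weak forcing. The known constructions of such motions are perturbative. We give a construction without a small parameter, and describe the resulting waves by means of Pell's equation on a system of intervals.

\subsection{The piston problem for the Toda lattice}

Consider the chain
\begin{equation}\label{eq:toda}
\ddot x_n=e^{x_{n-1}-x_n}-e^{x_n-x_{n+1}},\qquad n\ge1,
\end{equation}
in which the motion of $x_0$ is prescribed and the other particles start from rest:
\begin{equation}\label{eq:rest}
x_n(0)=\dot x_n(0)=0,\qquad n\ge1.
\end{equation}
The uniformly moving piston $x_0=2at$ was studied numerically by Holian and Straub \cite{HS}, and analytically in \cite{HFM,VDO,DKKZ}. For $|a|<1$ the particles come to rest relative to the piston, and neighbours push each other with the force $(1+a)^2$. For $a>1$ a binary oscillation persists. For $a<-1$ the piston separates from the chain. The analysis relies on a reflection which turns the problem into an integrable one on the whole line.

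\subsection{Periodic forcing and multi-phase waves}

That reflection is not available for the driver
\begin{equation}\label{eq:driver}
x_0(t)=2at+h(\gamma t),\qquad h(s+2\pi)=h(s),
\end{equation}
which was investigated by Deift, Kriecherbauer and Venakides \cite{DKV}. For subcritical $a$ they found numerically a sequence of thresholds $\gamma_1>\gamma_2>\dots$. If $\gamma_k>\gamma>\gamma_{k+1}$, the motion becomes periodic in the frame of the piston and, beyond a boundary layer, is described by a $k$-phase wave
\begin{equation}\label{eq:dkv}
x_n(t)\approx 2at+cn+X(\beta_1n+\gamma t,\ \dots,\ \beta_kn+k\gamma t).
\end{equation}
They report this behaviour for both small and large $h$. They proved that time-periodic solutions with the asymptotics \eqref{eq:dkv} exist if $h$ is sufficiently small and $\gamma$ is not a threshold. Small multi-phase waves for other force laws were constructed by Kriecherbauer \cite{Kr}. The driven lattice is discussed in Deift's collection of open problems \cite{De}.

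Two questions are raised by these experiments: whether the periodic states \eqref{eq:dkv} exist outside the perturbative regime, and whether they attract the solution of \eqref{eq:rest}. We answer the first one. We know of no earlier result on it for drivers of arbitrary size.

\subsection{Pell's equation and Floquet exponents}

A periodicity condition in an integrable system often takes the form of Pell's equation $\Delta^2-RU^2=1$. For Hill's operator, $\Delta$ is the discriminant, and the Floquet exponent maps a half-plane onto a slit domain, as in the work of Marchenko and Ostrovskii \cite{MO}. For billiards in ellipsoids, Dragovi\'c and Radnovi\'c \cite{DR} used polynomial solutions of this equation to prove a strict ordering of the winding numbers. We use both techniques, with $\Delta$ the discriminant of the \emph{temporal} half of the Lax pair. Discriminants of that kind appear in the study of the nonlinear Schr\"odinger equation with periodic boundary values by Lenells and Fokas \cite{LF}. The forced Lax equation and the monotone motion of its spectrum are due to \cite{DKV}.

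\subsection{Summary of the results}

Put
\[
T=2\pi/\gamma,\qquad b=2(1+a).
\]
Our main result is Theorem \ref{th:main}. For every continuous $h$, every $\gamma>0$ and every $a>-1$, it gives a solution of \eqref{eq:toda}, \eqref{eq:driver} such that $x_n(t)-2at$ is $T$-periodic and
\[
x_n(t)=2at+cn+X(\beta_1n+j_1\gamma t,\ \dots,\ \beta_gn+j_g\gamma t)+o(1),\qquad n\to\infty,
\]
with integers $b/\gamma>j_1>\dots>j_g\ge1$. The solution satisfies a radiation condition under which each phase carries energy away from the driver.

Section \ref{sec:weyl} describes the evolution of the spectral measure. In Section \ref{sec:pell} we derive Pell's equation and prove that every periodic solution approaches a finite-gap wave (Theorem \ref{th:wave}). Section \ref{sec:out} introduces the radiation condition. There we order and bound the harmonics (Theorem \ref{th:harm}), and show that a periodic limit of the piston problem must satisfy the condition (Theorem \ref{th:select}). Existence is proved in Section \ref{sec:exist}, by a fixed point argument for spectral measures. Section \ref{sec:low} lists the possibilities with few phases.

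We do not prove that the solution of the initial value problem converges. We also make no claim of uniqueness, or of a rate in the term $o(1)$.

\section{The driven lattice and its Weyl function}\label{sec:weyl}

\subsection{The forced Lax equation}

From now on we work in the frame of the piston, replacing $x_n$ by $x_n-2at$. Thus $x_0(t)=h(\gamma t)$, where $h$ is continuous. We write $\|h\|=\max|h|$ and set
\[
v_n=\dot x_n\quad(n\ge1),\qquad c_n=e^{x_n-x_{n+1}},\quad r_n=\sqrt{c_n}\quad(n\ge0).
\]
The equations of motion become
\begin{equation}\label{eq:flaschka}
\dot v_n=c_{n-1}-c_n,\qquad \dot c_n=c_n(v_n-v_{n+1}),\qquad n\ge1.
\end{equation}
Let $J$ be the Jacobi matrix on $\ell^2(\mathbb N)$ with diagonal $v_1,v_2,\dots$ and off-diagonal $r_1,r_2,\dots$. A solution is called \emph{bounded} if $\|J(t)\|$ is locally bounded in $t$. For such a solution,
\begin{equation}\label{eq:lax}
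\dot J=[B,J]+c_0\Pi .
\end{equation}
Here $B$ is skew-symmetric and tridiagonal with $B_{n+1,n}=r_n/2$, and $\Pi$ is the projection onto the first basis vector $e_1$. For the data \eqref{eq:rest}, the spectrum of $J(0)$ is $[-b,4-b]$.

\begin{lemma}\label{lem:ivp}
Let $b>0$, let $J(0)\ge-b$ be a bounded Jacobi matrix, and let $x_1(0)=\xi$. There is a unique bounded solution for $t\ge0$ with these data. It satisfies
\[
-b\le J(t)\le\|J(0)\|+\int_0^tc_0,\qquad v_n(t)\ge-b,\qquad c_0(t)\le e^{\|h\|-\xi+bt}.
\]
\end{lemma}

\begin{proof}
The equations for $(x_1,(r_n),(v_n))$ form a differential equation in $\R\times\ell^\infty\times\ell^\infty$ which is Lipschitz on bounded sets. It preserves the inequalities $r_n>0$. Let $V(t)$ be the unitary solution of $\dot V=BV$, $V(0)=I$. Then $\frac d{dt}V^*JV=c_0V^*\Pi V\ge0$, which gives the bounds on $J$. In particular $v_n\ge-b$. Hence $x_1(t)\ge\xi-bt$, which bounds $c_0$. These estimates exclude blow-up.
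\end{proof}

Compare two solutions of \eqref{eq:flaschka} on $[0,T]$ with a common bound, the second one marked by a tilde. Put
\[
d_k=\sum_{n\ge1}2^{-|n-k|}\bigl(|r_n-\tilde r_n|+|v_n-\tilde v_n|\bigr).
\]
Since only neighbours interact, Gronwall's inequality gives
\begin{equation}\label{eq:local}
d_k(t)\le C\Bigl(d_k(0)+2^{-k}\int_0^t|c_0-\tilde c_0|\Bigr),\qquad 0\le t\le T,
\end{equation}
with $C$ independent of $k$.

Let $\mu_t$ be the spectral measure of $J(t)$ for the vector $e_1$. We will use the following standard fact several times.
\begin{quote}
(M) If the entries of a sequence of bounded Jacobi matrices converge to those of a bounded Jacobi matrix, then the spectral measures converge weakly.
\end{quote}
Indeed, the moments converge, and a compactly supported measure is determined by its moments.

\subsection{Evolution of the spectral density}

The Weyl function is $m(z,t)=\int(\lambda-z)^{-1}d\mu_t(\lambda)$. For $G=(J-z)^{-1}$, equation \eqref{eq:lax} gives $\dot G=[B,G]-c_0G\Pi G$. Since $[B,G]_{11}=-r_1G_{21}$ and $(v_1-z)m+r_1G_{21}=1$, we obtain
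\begin{equation}\label{eq:riccati}
\dot m=(v_1-z)m-1-c_0m^2 .
\end{equation}
Let $Y(z,t)$ be the solution of
\[
\dot Y=\begin{pmatrix}(z-v_1)/2&c_0\\-1&(v_1-z)/2\end{pmatrix}Y,\qquad Y(z,0)=I.
\]
It is entire in $z$, real for real $z$, and has determinant one. For $\tau>0$ define
\[
p_\tau(z)=\frac1\tau\int_0^\tau\Bigl(\frac{z-v_1(t)}2+c_0(t)m(z,t)\Bigr)dt .
\]
This is a Herglotz function, that is, a holomorphic map of the upper half-plane $\C_+$ to itself. Values of such functions on $\R$ are always understood as limits from $\C_+$. Differentiating in $\tau$ and using \eqref{eq:riccati}, one checks that
\begin{equation}\label{eq:floquet}
Y(z,\tau)\begin{pmatrix}1\\m(z,0)\end{pmatrix}=e^{\tau p_\tau(z)}\begin{pmatrix}1\\m(z,\tau)\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:density}
Let $f_t$ be the density of the absolutely continuous part of $\mu_t$. For almost every $\lambda$ with $f_0(\lambda)>0$,
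\[
f_\tau(\lambda)=f_0(\lambda)\,e^{-2\tau\Re p_\tau(\lambda)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:floquet}, $m(z,\tau)$ is the image of $m(z,0)$ under the M\"obius map $w\mapsto(Y_{21}+Y_{22}w)/(Y_{11}+Y_{12}w)$, and the denominator equals $e^{\tau p_\tau}$. Let $z\to\lambda$, where $m(\lambda,0)$ exists and lies in $\C_+$. Since $Y(\lambda,\tau)\in SL_2(\R)$, we get $\Im m(\lambda,\tau)=\Im m(\lambda,0)\,|e^{\tau p_\tau(\lambda)}|^{-2}$. Finally, $\pi f_t=\Im m(\cdot,t)$ almost everywhere.
\end{proof}

The next lemma passes inequalities on the real axis to a limit. It uses the familiar fact that the argument of a Herglotz function is bounded.

\begin{lemma}\label{lem:arg}
Let Herglotz functions $q_N$ converge locally uniformly in $\C_+$ to a Herglotz function $q$, and let $I$ be a bounded interval. Suppose that for every $\delta>0$ the measure of $\{\lambda\in I:\Re q_N(\lambda)<-\delta\}$ tends to zero. Then $\Re q\ge0$ almost everywhere on $I$.
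\end{lemma}

\begin{proof}
The harmonic functions $\arg(q_N+\delta)$ take values in $(0,\pi)$ and converge to $\arg(q+\delta)$. They are the Poisson integrals of their boundary values, and Poisson kernels span a dense subspace of $L^1(\R)$. So the boundary values converge weakly-$*$ in $L^\infty(\R)$. On $I$ they are at most $\pi/2$, outside sets whose measure tends to zero. Hence $\arg(q+\delta)\le\pi/2$ almost everywhere on $I$. Let $\delta\to0$.
\end{proof}

\section{Periodic solutions and Pell's equation}\label{sec:pell}

A \emph{periodic solution} is a solution of \eqref{eq:toda} in which every $x_n$, $n\ge0$, is $T$-periodic. Nothing is assumed about large $n$. We denote the mean over a period by $\av\cdot$. By \eqref{eq:flaschka}, the \emph{pressure} and the \emph{energy flux}
\[
P=\av{c_n},\qquad \Phi=\av{c_nv_{n+1}}
\]
do not depend on $n\ge0$.

\begin{lemma}\label{lem:bounded}
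Every periodic solution is bounded.
\end{lemma}

\begin{proof}
Let $n\ge1$. Since $\dot v_n\le c_{n-1}$, the oscillation of $v_n$ is at most $PT$. As $\av{v_n}=0$, we get $|v_n|\le PT$. Then $|\frac d{dt}\log c_n|\le2PT$, and so $c_n\le Pe^{2PT^2}$.
\end{proof}

\subsection{The Floquet exponent}

The \emph{Floquet exponent} of a periodic solution is $p=p_T$. With the compactly supported positive measure $\nu=\av{c_0\mu_t}$, we have
\begin{equation}\label{eq:p}
p(z)=\frac z2+\int\frac{d\nu(s)}{s-z}=\frac z2-\frac Pz-\frac\Phi{z^2}+O(z^{-3}).
\end{equation}
By \eqref{eq:floquet}, $e^{Tp}$ is an eigenvalue of $Y(z,T)$. Therefore the real entire function $\Delta(z)=\frac12\operatorname{tr}Y(z,T)$ satisfies
\begin{equation}\label{eq:cosh}
\Delta=\cosh Tp .
\end{equation}
Let $E$ be the closure of $\{\lambda\in\R:|\Delta(\lambda)|<1\}$.

\begin{proposition}\label{prop:pell}
The set $E$ is a union of $g+1$ disjoint non-degenerate compact intervals, for some $g\ge0$. Let $G_i=(\alpha_i,\alpha_i')$, $1\le i\le g$, be its gaps from left to right, and let $R$ be the monic polynomial of degree $2g+2$ which vanishes at the endpoints of $E$. Then:
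\begin{itemize}
\item[(a)] $p$ extends continuously to $\C_+\cup\R$. We have $\Re p=0$ on $E$, $\Im p=0$ outside $(\min E,\max E)$, and $\Im p=j_i\gamma/2$ on $G_i$, where $j_i$ is an integer.
\item[(b)] There is a real entire function $U$ such that $\Delta^2-RU^2=1$.
\item[(c)] With the branch $\sqrt R\sim z^{g+1}$, there are points $\ell_i\in G_i$ and $\lambda_*\in\R$ such that
\[
2p'(z)=(z-\lambda_*)H(z),\qquad H(z)=\frac{(z-\ell_1)\cdots(z-\ell_g)}{\sqrt{R(z)}}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:p} and \eqref{eq:cosh}, $\Delta(\lambda)\to+\infty$ as $\lambda\to\pm\infty$. So $\Delta^2-1$ has finitely many real zeros, and those of odd order are the endpoints of $E$.

(a) On a small half-disc centred at $\lambda_0\in\R$, the function $e^{Tp}=\Delta\pm\sqrt{\Delta^2-1}$ is a power series in $\sqrt{z-\lambda_0}$ with non-zero constant term. Hence $p$ is continuous up to $\R$, and $d\nu=\pi^{-1}\Im p\,d\lambda$. By \eqref{eq:cosh}, $\Re p=0$ where $|\Delta|\le1$, and $T\Im p\in\pi\Z$ where $|\Delta|\ge1$. So $\Im p$ is constant on each component of $\R\setminus E$, and it vanishes on the unbounded ones. Since $\nu\ne0$, the set $E$ is not empty.

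(b) Off the real axis $\Delta^2-1=\sinh^2Tp$, so the non-real zeros have even order. Thus $(\Delta^2-1)/R$ is entire, is non-negative on $\R$, and has only zeros of even order. It is the square of a real entire function.

(c) Choose the sign of $U$ so that $\sinh Tp=\sqrt R\,U$. Differentiating \eqref{eq:cosh}, we find
\[
Q:=2p'\sqrt R=\frac{2\Delta'}{TU}.
\]
At a zero of $U$ of order $k\ge1$, the function $\Delta'$ vanishes to order at least $2k-1\ge k$. So $Q$ is real and entire. By \eqref{eq:p} it is a monic polynomial of degree $g+1$. By (a), $p(\alpha_i)=p(\alpha_i')$, so the integral of $Q/\sqrt R$ over $G_i$ vanishes. Hence $Q$ has a zero $\ell_i$ in each gap. The remaining zero $\lambda_*$ is then real.
\end{proof}

We call $j_1,\dots,j_g$ the \emph{harmonics} of the solution.

\begin{lemma}\label{lem:shape}
\begin{itemize}
\item[(a)] On the bands of $E$, the function $\Im p$ is strictly increasing to the left of $\lambda_*$ and strictly decreasing to the right of it. Moreover $\min E<\lambda_*<\max E$, and $\Im p>0$ on $(\min E,\max E)$. In particular $j_i\ge1$.
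\item[(b)] We have $p<0$ on $(-\infty,\min E)$, $p>0$ on $(\max E,\infty)$, and $\min E<0$.
\item[(c)] If $\lambda_*\le\alpha_i$, then $\Re p>0$ on $G_i$. If $\lambda_*>\alpha_i$, then $\Re p<0$ immediately to the right of $\alpha_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Adding the arguments of the factors of $H$, we see that $H=-i|H|$ inside the bands. Likewise $H>0$ on $(\alpha_i,\ell_i)$ and on $(\max E,\infty)$, while $H<0$ on $(\ell_i,\alpha_i')$ and on $(-\infty,\min E)$.

On the bands, therefore, $2\Im p'=(\lambda_*-\lambda)|H|$. The function $\Im p$ is constant on the gaps and vanishes at both ends of $E$, and (a) follows. The signs in (b) and (c) follow from the sign of $p'$, since $\Re p=0$ on $E$. Finally, let $z\uparrow\min E$ in \eqref{eq:p}. We get $0=\frac12\min E+\int(s-\min E)^{-1}d\nu(s)$, so $\min E<0$.
\end{proof}

\subsection{Finite-gap asymptotics}

We need two known results. In both, $E$ is a union of $g+1$ disjoint non-degenerate compact intervals, with $R$ and $\alpha_i$ as above. Its isospectral torus consists of the two-sided Jacobi matrices with spectrum $E$ which are reflectionless on $E$. The first result goes back to Widom, Aptekarev, and Peherstorfer and Yuditskii \cite{Wi,Ap,PY}. We quote it from \cite[Sections 1 and 6]{CSZ}.

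\begin{theorem}\label{th:szego}
Let $J$ be a Jacobi matrix with essential spectrum $E$ and finitely many eigenvalues outside $E$. Suppose that the density $f$ of the absolutely continuous part of its spectral measure satisfies
\[
\int_E\frac{\log f(\lambda)}{\sqrt{\operatorname{dist}(\lambda,\R\setminus E)}}\,d\lambda>-\infty .
\]
Then there is an element $(\tilde r_n,\tilde v_n)$ of the isospectral torus such that $|r_n-\tilde r_n|+|v_n-\tilde v_n|\to0$, and $r_1\cdots r_n/(\tilde r_1\cdots\tilde r_n)$ has a finite positive limit.
\end{theorem}

The second is the theta-function formula for the Toda lattice, see \cite{BGHT} and \cite[Chapters 9 and 13]{Te}. We state it in our normalization.

\begin{theorem}\label{th:theta}
Each element of the isospectral torus is the initial value of a bounded solution of the doubly infinite Toda lattice of the form
\[
y_n(t)=ut-2n\log\capa E+X(n\beta+t\omega).
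\]
Here $u\in\R$, $\beta,\omega\in\R^g$, $\capa$ is the logarithmic capacity, and $X$ is real analytic on $(\R/2\pi\Z)^g$. The frequencies are
\[
\omega_i=2\Im\int_{\min E}^{\alpha_i}d\Omega,
\]
where the integral is taken along the upper bank. The differential $d\Omega$ is the one of the form $(\text{polynomial})\,dz/\sqrt R$ which equals $(\frac12+O(z^{-2}))\,dz$ at infinity and has zero integral over every gap.
\end{theorem}

\begin{theorem}\label{th:wave}
For every periodic solution, $E$ is the essential spectrum of $J(0)$, and
\begin{equation}\label{eq:wave}
x_n(t)=-2n\log\capa E+X(\beta_1n+j_1\gamma t,\ \dots,\ \beta_gn+j_g\gamma t)+o(1)
\end{equation}
as $n\to\infty$, uniformly in $t$. The main term is a finite-gap solution of the doubly infinite lattice with spectrum $E$. For $g=0$, the function $X$ is a constant.
\end{theorem}

\begin{proof}
By \eqref{eq:floquet}, $Y_{11}+Y_{12}\,m(z,0)=e^{Tp}$, where $Y=Y(z,T)$. The entire function $Y_{12}$ is not identically zero, because $e^{Tp}$ is not real where $|\Delta|<1$. So $m(\cdot,0)=(e^{Tp}-Y_{11})/Y_{12}$ is continuous up to $\R$, except at finitely many points of the compact support of $\mu_0$. Taking imaginary parts, we see that $\mu_0$ is the sum of finitely many atoms and of the measure
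\[
\frac{\sqrt{1-\Delta(\lambda)^2}}{\pi|Y_{12}(\lambda)|}\,d\lambda\quad\text{on }E .
\]
The logarithm of this density has only finitely many logarithmic singularities. Thus Theorem \ref{th:szego} applies to $J(0)$. Let $y_n(t)$ be the solution that Theorem \ref{th:theta} assigns to the limiting matrix. By \eqref{eq:p} and Proposition \ref{prop:pell}, $d\Omega=dp$, and so $\omega_i=j_i\gamma$.

We have
\[
x_{n+1}(0)-y_{n+1}(0)=x_1(0)-y_1(0)-2\log\frac{r_1\cdots r_n}{\tilde r_1\cdots\tilde r_n},
\]
which has a limit. After adding a constant to $X$, we may assume that the limit is zero. Next, $d_k(0)\to0$ as $k\to\infty$. By \eqref{eq:local}, $\dot x_k-\dot y_k\to0$ uniformly on $[0,T]$. Hence $x_k-y_k\to0$ uniformly on $[0,T]$. Comparing $t=0$ with $t=T$ gives $u=0$. Both sides of \eqref{eq:wave} are then $T$-periodic, so the convergence is uniform on $\R$.
\end{proof}

\section{Outgoing solutions and their harmonics}\label{sec:out}

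\begin{definition}
A periodic solution is \emph{outgoing} if $\Re p\ge0$ on $[\min E,\infty)$.
\end{definition}

\begin{proposition}\label{prop:equiv}
The following are equivalent:
\begin{itemize}
\item[(i)] the solution is outgoing;
\item[(ii)] $g=0$ or $\lambda_*\le\alpha_1$;
\item[(iii)] $\Re p\ge0$ on $[\min E,0]$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:shape}, (i) and (ii) are equivalent, and they imply (iii). Suppose that $g\ge1$ and $\lambda_*>\alpha_1$. Then $\Re p<0$ immediately to the right of $\alpha_1$. To contradict (iii), it suffices to prove that $\alpha_1<0$.

By Proposition \ref{prop:pell}, $p(\R)=\R\cup\Gamma$, where $\Gamma$ is a vertical segment issuing from $0$ with finitely many horizontal segments attached to it. The set $\C_+\setminus\Gamma$ is connected. Since $p\sim z/2$, each of its points has the same number of preimages in $\C_+$, and this number is one, as is seen near infinity.

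It follows that $p(\C_+)$ does not meet $\Gamma$. Indeed, suppose $p(z_0)=p(\lambda_0)$ with $z_0\in\C_+$ and $\lambda_0\in\R$. The image of a small half-disc at $\lambda_0$ is then an open set contained in the image of a disjoint disc around $z_0$. This open set contains points outside $\Gamma$, and they have two preimages.

Put $\varkappa=j_1\gamma/2$. The first band is mapped onto $[0,i\varkappa]\subset\Gamma$. The function $w\mapsto\sqrt{w^2+\varkappa^2}=w+O(1/w)$ maps $\C_+\setminus(0,i\varkappa]$ onto $\C_+$. Hence $\tilde p=\sqrt{p^2+\varkappa^2}$ is a Herglotz function, and $\tilde p=z/2+O(1/z)$. It is real on $(-\infty,\alpha_1]$, vanishes at $\alpha_1$, and is not real immediately to the right of $\alpha_1$. Therefore
\[
\tilde p(z)=\frac z2+\int\frac{d\tilde\nu(s)}{s-z},
\]
where $\tilde\nu$ is a non-zero positive measure on $[\alpha_1,\infty)$. Letting $z\uparrow\alpha_1$, we get $\alpha_1<0$.
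\end{proof}

\subsection{Pressure, energy flux and the order of the harmonics}

\begin{theorem}\label{th:harm}
Consider an outgoing periodic solution with $\min E=-b$.
\begin{itemize}
\item[(a)] The energy flux and the pressure are
\[
\Phi=\sum_{i=1}^g\frac{j_i\gamma}\pi\int_{G_i}\Re p(s)\,ds,\qquad
P=\frac{b^2}4+\sum_{i=1}^g\frac{j_i\gamma}\pi\int_{G_i}\frac{\Re p(s)}{s+b}\,ds,
\]
and every term of these sums is positive. Thus $\Phi\ge0$ and $P\ge(1+a)^2$, and equality holds in either inequality if and only if $g=0$.
\item[(b)] If $g\ge1$, the harmonics satisfy
\[
b/\gamma>j_1>j_2>\dots>j_g\ge1 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The function $p^2-z^2/4+P$ is holomorphic outside $[\min E,\max E]$, continuous up to the cut, and equal to $-\Phi/z+O(z^{-2})$ at infinity. Its imaginary part on $\R$ is $2\Re p\,\Im p$. This equals $j_i\gamma\Re p$ on $G_i$ and vanishes outside the gaps. By Cauchy's formula,
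\begin{equation}\label{eq:square}
p(z)^2=\frac{z^2}4-P+\int\frac{d\sigma(s)}{s-z},\qquad d\sigma=\frac{j_i\gamma}\pi\Re p(s)\,ds\ \text{ on }G_i .
\end{equation}
By Proposition \ref{prop:equiv} and Lemma \ref{lem:shape}(c), the density of $\sigma$ is positive on each gap. The coefficient of $1/z$ in \eqref{eq:square} gives the formula for $\Phi$. The value at $z=-b$, where $p=0$, gives the formula for $P$.

For (b), note that $-b<\lambda_*\le\alpha_1$. By Lemma \ref{lem:shape}(a), the harmonics decrease strictly, and $j_1\gamma\le2\Im p(\lambda_*)$. Subtract the values of \eqref{eq:square} at $\lambda_*$ and at $-b$:
\[
-\bigl(\Im p(\lambda_*)\bigr)^2=\frac{\lambda_*^2-b^2}4+\int\Bigl(\frac1{s-\lambda_*}-\frac1{s+b}\Bigr)d\sigma(s)>-\frac{b^2}4 .
\]
Hence $j_1\gamma<b$.
\end{proof}

\subsection{Periodic limits of the piston problem}

The radiation condition and the normalization $\min E=-b$ are both dictated by the initial value problem.

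\begin{theorem}\label{th:select}
Let $-1<a\le1$, and let $x$ be the bounded solution of the piston problem \eqref{eq:toda}--\eqref{eq:driver}, written in the moving frame. Suppose that there is a periodic solution $\bar x$ such that, for every $n\ge1$, both $x_n-\bar x_n$ and its derivative tend to zero as $t\to\infty$. Then $\bar x$ is outgoing, and $\min E=-b$.
\end{theorem}

\begin{proof}
Let $p$, $E$ and $\bar\mu_t$ refer to $\bar x$, and let $p_\tau$, $f_\tau$ and $\mu_t$ refer to $x$. If $t_k\to\infty$ and $t_k\to s$ modulo $T$, then $\mu_{t_k}\to\bar\mu_s$ by Lemma \ref{lem:bounded} and (M). It follows that $p_\tau\to p$ locally uniformly in $\C_+$ as $\tau\to\infty$. It also follows, by Lemma \ref{lem:ivp}, that every $\bar\mu_s$ is supported in $[-b,\infty)$. Hence $\min E\ge-b$.

The density $f_0$ is positive on $I=(-b,4-b)$. For $\delta>0$ let $S_\tau=\{\lambda\in I:\Re p_\tau(\lambda)<-\delta\}$. By Lemma \ref{lem:density},
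\[
e^{2\tau\delta}\int_{S_\tau}f_0\le\int f_\tau\le1 .
\]
So the measure of $S_\tau$ tends to zero. Lemma \ref{lem:arg} and the continuity of $p$ give $\Re p\ge0$ on $[-b,4-b]$. By Lemma \ref{lem:shape}(b), $\min E=-b$. Since $4-b\ge0$, condition (iii) of Proposition \ref{prop:equiv} holds.
\end{proof}

\section{Existence for drivers of arbitrary amplitude}\label{sec:exist}

\begin{theorem}\label{th:main}
Let $h$ be any continuous $2\pi$-periodic function, let $\gamma>0$ and $a>-1$. Then the driven lattice has an outgoing periodic solution with $\min E=-2(1+a)$. This solution has the asymptotics \eqref{eq:wave}, and its harmonics satisfy $2(1+a)/\gamma>j_1>\dots>j_g\ge1$.
\end{theorem}

The restriction $a>-1$ is necessary, by Lemma \ref{lem:shape}(b). The second sentence of the theorem follows from the first, by Theorems \ref{th:wave} and \ref{th:harm}.

The proof is a nonlinear form of limiting absorption. After each period we add a small amount of absolutely continuous mass to the spectral measure. At a fixed point this mass cannot be amplified by the flow, and by Lemma \ref{lem:density} this is a lower bound for $\Re p_T$.

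\subsection{A modified period map}

Fix $b=2(1+a)>0$. Let $N$ be a large integer, and let $L>0$ be a constant which will be chosen independently of $N$. Put
\[
\varepsilon=e^{-N^2},\qquad \delta_N=-\frac{\log(1-\varepsilon)}{2T},\qquad \pi_N(\lambda)=\min(\lambda,N).
\]
We assume that $\delta_N\le b/8$. Let $\eta$ be the uniform probability measure on $[-b,N]$. Let $K$ be the set of probability measures $\mu$ on $[-b,N]$ with $\mu\ge\varepsilon\eta$. It is convex and weakly compact.

Each $\mu\in K$ has infinite support, so it is the spectral measure of a Jacobi matrix $J(0)$ with $-b\le J(0)\le N$. Given $\xi\in[-L,L]$, solve the equations of motion with this $J(0)$ and with $x_1(0)=\xi$. Define
\[
\mathcal F(\mu,\xi)=\bigl((1-\varepsilon)(\pi_N)_*\mu_T+\varepsilon\eta,\ \xi'\bigr),
\]
where $\xi'$ is the point of $[-L,L]$ nearest to $x_1(T)$. By Lemma \ref{lem:ivp}, $\mathcal F$ maps $K\times[-L,L]$ into itself.

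The map $\mathcal F$ is continuous. Indeed, each entry of $J(0)$ is a continuous function of $\mu\in K$, and the solutions have a common bound on $[0,T]$. For two of them,
\[
|c_0-\tilde c_0|\le C|x_1-\tilde x_1|\le C\Bigl(|\xi-\tilde\xi|+\int_0^td_1\Bigr).
\]
So \eqref{eq:local} with $k=1$ and Gronwall's inequality show that $x_1(T)$ and each entry of $J(T)$ depend continuously on $(\mu,\xi)$. By (M), so does $\mu_T$.

By the Schauder--Tychonoff theorem, $\mathcal F$ has a fixed point. Consider the corresponding solution on $[0,T]$, and put $D=x_1(T)-x_1(0)$. Then
\begin{equation}\label{eq:fixed}
\mu_0=(1-\varepsilon)(\pi_N)_*\mu_T+\varepsilon\eta ,
\end{equation}
and
\begin{equation}\label{eq:clamp}
D>0\ \Longrightarrow\ \xi=L,\qquad D<0\ \Longrightarrow\ \xi=-L .
\end{equation}
By \eqref{eq:fixed}, we have $f_0>0$ and $(1-\varepsilon)f_T\le f_0$ almost everywhere on $(-b,N)$. Lemma \ref{lem:density} now gives
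\begin{equation}\label{eq:sign}
\Re p_T\ge-\delta_N\quad\text{almost everywhere on }(-b,N).
\end{equation}

\subsection{Estimates independent of the truncation}

\begin{lemma}\label{lem:first}
There is a constant $L$, depending only on $b$, $T$ and $\|h\|$, for which every fixed point has $D=0$. Moreover, $|x_1|\le L+bT$ on $[0,T]$.
\end{lemma}

\begin{proof}
Suppose first that $D\ge0$. Write $p_T=z/2-D/(2T)+W$. Here $W=T^{-1}\int_0^Tc_0m\,dt$ is the Cauchy transform of a positive measure of mass $P_0=T^{-1}\int_0^Tc_0$. By \eqref{eq:sign}, $\Re W\ge b/8$ almost everywhere on $(-b,-b/2)$.

The bounded positive harmonic function $\phi=\pi-\arg(W-b/8)$ is therefore at least $\pi/2$ almost everywhere on that interval. By the Poisson formula,
\[
\frac\pi2\cdot\frac b2\le\int_\R\phi=\lim_{y\to\infty}\pi y\,\phi(iy)=\frac{8\pi P_0}b .
\]
So $P_0\ge b^2/32$. On the other hand, $P_0\le e^{\|h\|-\xi+bT}$ by Lemma \ref{lem:ivp}. Hence $\xi\le L_1$, where $L_1$ depends only on $b,T,\|h\|$.

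Suppose now that $D\le0$. Since $v_1\ge-b$, we have
\[
\xi-bT\le x_1(t)\le x_1(T)+bT\le\xi+bT .
\]
With $\kappa=e^{\|h\|+bT}$, this gives $\kappa^{-1}e^{-\xi}\le c_0\le\kappa e^{-\xi}$ on $[0,T]$. Take $z=-b-1$. Then $m\le1$, and $m\ge1/(v_1+b+1)>0$ by Jensen's inequality. By \eqref{eq:riccati},
\[
\frac d{dt}\log m=v_1+b+1-\frac1m-c_0m\le v_1+b+1-2\sqrt{c_0}.
\]
Integrating, and using $\int_0^Tv_1=D\le0$, we obtain
\[
2\int_0^T\sqrt{c_0}\le(b+1)T+\log\bigl(v_1(T)+b+1\bigr).
\]
Since $\dot v_1\le c_0$ and $v_1\le0$ at some point of $[0,T]$, we have $v_1(T)\le\int_0^Tc_0$. Therefore
\[
2T\kappa^{-1/2}e^{-\xi/2}\le(b+1)T+\log\bigl(b+1+T\kappa e^{-\xi}\bigr).
\]
This forces $\xi\ge-L_2$, where $L_2$ depends only on $b,T,\|h\|$.

Take $L>\max(L_1,L_2,0)$. Then \eqref{eq:clamp} excludes both $D>0$ and $D<0$. The bound on $x_1$ was obtained above.
\end{proof}

We fix this $L$. Then $c_0$ is bounded above and away from zero, uniformly in $N$. Consider the moments $M_k(t)=\int(\lambda+b)^kd\mu_t(\lambda)$, which are non-negative.

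\begin{lemma}\label{lem:moments}
For each $k$, the functions $M_k$ and $\dot M_k$ are bounded on $[0,T]$ uniformly in $N$, and $M_k(T)-M_k(0)\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Expanding \eqref{eq:riccati} in powers of $1/(z+b)$ gives
\begin{equation}\label{eq:moments}
\dot M_k=M_1M_k-M_{k+1}+c_0\sum_{i+j=k-1}M_iM_j,\qquad k\ge1 .
\end{equation}
By \eqref{eq:fixed}, $M_k(0)\le M_k(T)+\varepsilon(N+b)^k$, and the last term tends to zero. Below, $C$ denotes constants independent of $N$.

We show by induction on $k\ge1$ that
\[
M_0,\dots,M_{k-1}\le C\qquad\text{and}\qquad\int_0^TM_k\le C .
\]
For $k=1$ this holds because $M_0=1$ and $\int_0^TM_1=D+bT=bT$. Assume it for $k$. H\"older's inequality gives $M_1M_k\le M_{k+1}$, so $\dot M_k\le C$ by \eqref{eq:moments}. Together with the bound on the integral, this gives $M_k(T)\le C$. Hence $M_k(0)\le C$, and then $M_k\le C$ on $[0,T]$. Integrating \eqref{eq:moments} now gives $\int_0^TM_{k+1}\le C$, which completes the induction.

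The derivatives are bounded by \eqref{eq:moments}. Finally, \eqref{eq:fixed} implies
\[
|M_k(0)-M_k(T)|\le\varepsilon(N+b)^k+\varepsilon M_k(T)+\frac{M_{k+1}(T)}{N+b}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose a fixed point for each large $N$, and mark its data with the superscript $N$. Note that $\dot x_1^N=M_1^N-b$. By Lemmas \ref{lem:first} and \ref{lem:moments}, along a subsequence $x_1^N$ and all the $M_k^N$ converge uniformly on $[0,T]$. Each limit takes the same value at $0$ and at $T$. So $c_0^N$ converges to a positive function $c_0$ with the same property.

Let $\mathsf H_n=\det(M_{i+j})_{i,j=0}^{n-1}$, with $\mathsf H_0=\mathsf H_1=1$. By the classical formulas for Jacobi parameters,
\[
c_n=\frac{\mathsf H_{n+1}\mathsf H_{n-1}}{\mathsf H_n^2},
\]
and $v_n$ is a polynomial in the moments divided by $\mathsf H_{n-1}\mathsf H_n$. We claim that the limits of all the $\mathsf H_n^N$ are positive on $[0,T]$.

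Suppose that this is known for $\mathsf H_1,\dots,\mathsf H_n$. Then $v_k^N$ and $c_k^N$ converge uniformly for $1\le k\le n$. Their limits $v_k$ and $c_k$ take equal values at $0$ and $T$. Integrating the first equation of \eqref{eq:flaschka} and passing to the limit gives
\[
\int_0^Tc_n=\int_0^Tc_0>0 .
\]
Since $v_{n+1}^N\ge-b$, the second equation gives $\dot c_n^N\le Cc_n^N$. Hence $c_n(t')\le e^{CT}c_n(t)$ for $0\le t\le t'\le T$. If $c_n$ vanished at one point, we would have $c_n(0)=c_n(T)=0$, and then $c_n\equiv0$. This is impossible. So $c_n>0$, and $\mathsf H_{n+1}>0$. The claim follows.

Thus all the $v_n^N$ and $c_n^N$ converge uniformly, the limits satisfy \eqref{eq:flaschka}, and $\dot x_1=v_1$. Extend the limits periodically, and put $x_{n+1}=x_n-\log c_n$ for $n\ge1$. We obtain a periodic solution with the driver $h(\gamma t)$.

By Lemma \ref{lem:bounded} this solution is bounded. By (M), $\mu_t^N\to\mu_t$ weakly for each $t\in[0,T]$. Hence $\mu_t$ is supported in $[-b,\infty)$, so that $\min E\ge-b$. By dominated convergence, $p_T^N\to p$ locally uniformly in $\C_+$. Now \eqref{eq:sign}, Lemma \ref{lem:arg} and the continuity of $p$ give $\Re p\ge0$ on $[-b,\infty)$. Since $p<0$ on $(-\infty,\min E)$, we conclude that $\min E=-b$ and that the solution is outgoing.
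\end{proof}

\section{Waves with few phases}\label{sec:low}

We now spell out the results for the highest ranges of frequencies. Throughout this section the solution is outgoing and $\min E=-b$. Such a solution exists for every $h$, by Theorem \ref{th:main}.

\begin{example}[$\gamma\ge b$]\label{ex:zero}
Theorem \ref{th:harm} forces $g=0$. By \eqref{eq:square},
\[
p(z)=\tfrac12\sqrt{z^2-b^2},\qquad E=[-b,b],\qquad P=(1+a)^2,\qquad\Phi=0 .
\]
In the original frame,
\[
x_n(t)=2at-2n\log(1+a)+\mathrm{const}+o(1),\qquad n\to\infty .
\]
The spacing and the pressure are exactly those produced by the uniformly moving piston. However large $h$ may be, the solution transmits no energy in the frame of the piston.
\end{example}

\begin{example}[$b/2\le\gamma<b$]
Either $g=0$, as in Example \ref{ex:zero}, or $g=1$ and $j_1=1$. In the second case the solution approaches a one-phase travelling wave with the frequency of the driver, and $P>(1+a)^2$, $\Phi>0$.
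\end{example}

\begin{example}[$b/3\le\gamma<b/2$]
The list of harmonics is empty, or it is one of $(1)$, $(2)$ and $(2,1)$.
\end{example}

In general, for $b/(k+1)\le\gamma<b/k$ the harmonics form a subset of $\{1,\dots,k\}$, so the wave has the form \eqref{eq:dkv}. Combining this with Theorem \ref{th:select}, we obtain a bound for the thresholds of \cite{DKV} which does not involve $h$.

\begin{corollary}
Let $-1<a\le1$, and suppose that the piston problem has a periodic limit in the sense of Theorem \ref{th:select}. If the wave radiated by this limit has $k\ge1$ phases, then $\gamma<2(1+a)/k$.
\end{corollary}

\begin{remark}
In Example \ref{ex:zero}, put $\lambda=b\cos(\beta/2)$ with $0\le\beta\le2\pi$. Then $2\Im p=b\sin(\beta/2)$ is the dispersion relation of the linearized lattice, and the group velocity is $\lambda/2$. A frequency $j\gamma<b$ occurs at the two points $\lambda=\pm\sqrt{b^2-j^2\gamma^2}$, on opposite sides of $\lambda_*=0$. Proposition \ref{prop:equiv} admits gaps only to the right of $\lambda_*$, where the group velocity is positive. In this sense the radiation condition reduces to Sommerfeld's condition for small amplitudes.
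\end{remark}

\end{document}
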